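# A sound and complete quantum d-separation theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines exactly which conditional independences a directed acyclic graph forces on the quantum states that it generates. Each node may be measured, kept coherent or traced out, and arrows may carry quantum systems. Ordinary d-separation is neither sound nor complete in this setting. In particular, the quantum d-separation theorem stated by Tucci in 2020 is false. We give a replacement, checkable in linear time, which holds if and only if the von Neumann conditional mutual information vanishes for every network on the graph. When it fails, some network has at least one bit of conditional mutual information, and almost every network has a positive amount. We also determine when the graph forces two sets of nodes to be unentangled.

## 1 Introduction

For classical Bayesian networks (bnets), d-separation identifies the conditional independences implied by a directed acyclic graph (DAG). It is sound and complete (Refs.[1,2]), and almost every bnet has no further independences (Ref.[3]).

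Tucci introduced quantum Bayesian networks (qbnets) in Ref.[4], replacing probabilities by amplitudes. In Ref.[5] he studied their separation properties, distinguished independence at the level of amplitudes from vanishing conditional mutual information (CMI), and used graphical rules to detect unentangled nodes. In Ref.[6] he argued, by analogy with the classical proof, that d-separation characterizes vanishing CMI when the conditioning nodes are measured. He also proposed a corresponding criterion for vanishing squashed entanglement.

Several rigorous quantum separation theorems are known.

- Henson, Lal and Pusey (Ref.[7]) proved that d-separation remains valid when the latent nodes are quantum or more general. Pienaar and Brukner (Ref.[8]) gave a criterion for another network model, and Ferradini, Gitton and Vilasini (Ref.[9]) treated cyclic graphs. These theorems concern independence of classical variables.
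- Barrett, Lorenz and Oreshkov (Ref.[10]) proved a d-separation theorem for quantum nodes. Their independence relation is a property of a process operator, which describes responses to interventions, rather than of an output state.
- Lauritzen and Zwiernik (Ref.[11]), building on Leifer and Poulin (Ref.[12]), showed that a density matrix satisfying the local Markov conditions has zero CMI for every d-separated triple. The local conditions are a hypothesis there, and the state produced by a quantum network need not satisfy them.

Our goal is to decide from the graph alone whether $S(A:B|C)=0$ for the state that a network produces, with any choice of measured nodes. To our knowledge, no complete criterion was known, even in the setting of Ref.[6]. Claim 2 gives one. It allows the conditioning system to be quantum, and it contains the classical theorem and the quantum case of the theorem of Ref.[7]. Claims 5 and 7 correct the two statements of Ref.[6] mentioned above. We do not treat belief propagation.

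The proof borrows three ideas. Building an example on a path with side branches comes from the classical completeness proof (Ref.[2]). Moving Pauli operators through copy and Hadamard tensors is standard for graph states and in the ZX-calculus (Refs.[13,14]). Passing from one example to almost all networks follows Ref.[3], although the polynomial argument used there must be replaced.

## 2 Notational Conventions and Preliminaries

Let $G$ be a finite DAG with node set $V$. Each arrow is either a **control arrow** $u\to v$ or a **wire** $u\Rightarrow v$. Two nodes may be joined by one arrow of each kind. We call $u$ the tail and $v$ the head.

A **path** has distinct nodes and may traverse arrows in either direction. A **collider** of a path is an interior node at which both of its arrows have their head. For $X\subseteq V$, the set $an(X)$ consists of $X$ and its ancestors along arrows of either kind.

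Each node $v$ has a finite-dimensional **register** $\mathcal H_v$ with a fixed orthonormal basis $|x_v\rangle$. Each wire also has a finite-dimensional Hilbert space. Let $cp(v)$ be the set of control parents of $v$, and let $in(v)$ and $out(v)$ be its incoming and outgoing wires. A **net** on $G$ assigns an isometry

$$
U_v(x_{cp(v)}):\ \mathcal H_{in(v)}\longrightarrow \mathcal H_v\otimes\mathcal H_{out(v)}
\tag{1}
$$

to each node $v$ and each value $x_{cp(v)}$. An empty tensor product is $\mathbb C$. The **gate** of $v$ is the controlled isometry $\sum_x |x\rangle\langle x|_{cp(v)}\otimes U_v(x)$. Applying the gates in any topological order gives the unit vector

$$
|\psi\rangle=\sum_{x}\sum_y\ \prod_{v\in V}
\langle x_v,y_{out(v)}|U_v(x_{cp(v)})|y_{in(v)}\rangle\ |x\rangle ,
\tag{2}
$$

where $y$ runs over basis labels of the wires.

If there are no wires, Eq.(2) becomes

$$
|\psi\rangle=\sum_x\prod_v \alpha_v(x_v|x_{cp(v)})\,|x\rangle ,
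\qquad \sum_{x_v}|\alpha_v(x_v|x_{cp(v)})|^2=1 .
\tag{3}
$$

These are the qbnets of Ref.[6]. Wires let us include general channels and instruments as well: the environment of a Stinespring dilation is sent along a wire to an extra node that is traced out.

Unless stated otherwise, we fix dimensions such that:

- the isometries in Eq.(1) exist;
- all registers and wires have dimension at least 2;
- a node that receives two or more wires has a register of dimension at least 4.

For qbnets this only requires each node to have at least two states. The lower bounds are not needed for soundness.

A **query** consists of disjoint sets $A,B,C\subseteq V$, with $A$ and $B$ nonempty, and a set $M\subseteq A\cup B\cup C$ of **measured** nodes. Write

$$
Z=C\cap M,\qquad Q=C\setminus M,\qquad E=V\setminus(A\cup B\cup C).
\tag{4}
$$

The state $\rho$ of the query is obtained from $|\psi\rangle\langle\psi|$ by tracing out $E$ and dephasing each register of $M$ in its fixed basis. Its CMI is

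$$
S(A:B|C)=S(\rho_{AC})+S(\rho_{BC})-S(\rho_C)-S(\rho_{ABC}),
\tag{5}
$$

where $S(\rho)=-\operatorname{tr}\rho\ln\rho$. By strong subadditivity (Ref.[15]), the CMI is nonnegative and cannot increase under a channel acting on $A$. The quantity $S(A:B|Z^d)$ of Ref.[6] is the case $M=C$.

Finally, $\sigma_X$ and $\sigma_Z$ are Pauli matrices, $\oplus$ is addition mod 2, and $F$ is the Hadamard matrix, $F(s,s')=(-1)^{ss'}/\sqrt2$.

## 3 Quantum d-separation

We recall the classical theorem, using the pruned-graph form of d-separation (Refs.[16,17]).

> **Claim 1 (Classical d-separation Theorem, Refs.[1,2]).** Say that $C$ d-separates $A$ from $B$ if no path from $A$ to $B$ lies in $an(A\cup B\cup C)$ and avoids all arrows with tail in $C$. This holds if and only if $A$ and $B$ are conditionally independent given $C$ in every classical bnet on $G$.

Three small examples show what changes in the quantum case.

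**Example 1.** Take $a\to v\leftarrow b$ with $C=M=\emptyset$. Give the bits $a$ and $b$ uniform amplitudes, and let
$$\alpha_v(x_v|x_a,x_b)=(-1)^{x_ax_b}\,\delta(x_v,0).$$
The empty set d-separates $a$ from $b$. However, $\rho_{ab}$ is pure and maximally entangled, so $S(a:b)=2\ln2$. Here the state is built from the qbnet just as in the worked example of Ref.[6], by tracing out the unused nodes. This refutes both the quantum d-separation theorem and the squashed entanglement claim of that paper.

**Example 2.** Take $a\to c\to b$ with $C=\{c\}$, $M=\{a,b\}$ and amplitude $(-1)^{x_ax_c+x_cx_b}/\sqrt8$. Given the two outcomes, $c$ is in the state $F|x_a\oplus x_b\rangle$. Hence $S(a:b|c)=\ln 2$. An unmeasured node need not block a chain.

**Example 3.** Take $a\Rightarrow c\Leftarrow b$ with $C=\{c\}$ and $M=\emptyset$. The total state is pure and $\rho_{ab}$ is a product. Hence $S(a:b|c)=S(a:b)=0$ for every net, although $c$ does not d-separate $a$ from $b$.

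To obtain the right criterion, think of two parties. One holds $Q$ and knows the outcomes on $Z$. The other holds $E$ and knows the outcomes on $M$. A final gate is irrelevant if one party can perform it alone. The next definition records what prevents this.

A **leak at** a node $v\in Q\cup E$ is an arrow of one of the following forms.

| | incoming control arrow | outgoing wire |
|---|---|---|
| $v\in Q$ | $u\to v$ with $u\notin Q\cup Z$ | $v\Rightarrow w$ with $w\notin Q$ |
| $v\in E$ | $u\to v$ with $u\notin E\cup M$ | $v\Rightarrow w$ with $w\notin E$ |

Let $L$ be the set of nodes at which there is a leak. The **core** of the query is

$$
W=an(A\cup B\cup Z\cup L).
\tag{6}
$$

A path is **open** if it lies in $W$ and contains no control arrow with tail in $Z$. We write

$$
A\perp^M_G B\,|\,C
$$

if no open path joins $A$ to $B$. One pass over the arrows and two graph searches decide this in linear time.

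For instance, take $a\leftarrow u\to v\leftarrow w\to b$ with $M=\emptyset$. Then $a\perp_G^M b\,|\,C$ holds exactly for $C=\emptyset$ and $C=\{u,v,w\}$. Each of the other six choices creates a leak at $v$.

> **Claim 2 (Quantum d-separation Theorem).**
>
> **(a)** If $A\perp_G^M B\,|\,C$, then $S(A:B|C)=0$ for every net on $G$.
>
> **(b)** Otherwise, some net on $G$ with real amplitudes has $S(A:B|C)\ge\ln2$.
>
> **(c)** Outside a closed set of nets of measure zero, the equivalence
> $$S(A:B|C)=0\iff A\perp_G^M B\,|\,C$$
> holds for all queries simultaneously.
>
> **(d)** If $G$ has no wires, the equivalence in (c) also holds for the state $\sum_x\sqrt{P(x)}\,|x\rangle$, for almost every classical bnet $P$ on $G$.

In (c), the measure is the product of the unitarily invariant measures on the isometries. In (d), it is Lebesgue measure on the conditional probability tables. Part (d) shows that the departure from ordinary d-separation persists when all amplitudes are positive.

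### 3.1 Soundness

Every node outside $W$ belongs to $Q\cup E$. Since $W$ contains its own ancestors, we may apply its gates first. They produce a state $|\psi_W\rangle$ on the registers of $W$ and the wires leaving $W$.

Let $C^*$ consist of the registers of $C\cap W$ and the wires from $W$ to $Q\setminus W$. Let $\rho^*$ be the marginal of $|\psi_W\rangle$ on $ABC^*$, dephased on $M$.

**Claim 3.** $S_\rho(A:B|C)=S_{\rho^*}(A:B|C^*)$.

**proof:** No arrow joins $Q\setminus W$ and $E\setminus W$. A control arrow between them would be a leak at its head, and a wire would be a leak at its tail. We may therefore apply the gates of $E\setminus W$ next, and those of $Q\setminus W$ last.

There are no leaks at the nodes of $E\setminus W$. Their gates thus compose to an isometry from the wires entering $E\setminus W$ to the registers of $E\setminus W$, controlled by registers in $(E\cap W)\cup M$. All these controls are eventually traced out or dephased. Dephasing a control commutes with the gate, so we may dephase them beforehand. Then applying the controlled isometry and tracing out its output is the same as tracing out its input.

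Likewise, the gates of $Q\setminus W$ have all their controls in $C$. They compose to an isometry from $C^*$ to $C$ that commutes with the dephasing. This preserves each entropy in Eq.(5). **QED**

**proof of Claim 2(a):** Let $W_1$ consist of $A$ and all nodes joined to $A$ by an open path. Put $W_2=W\setminus W_1$, so that $B\subseteq W_2$. Every arrow between $W_1$ and $W_2$ is a control arrow with tail in $Z$.

Fix a value $z$ of the registers in $Z$. In Eq.(2) for $|\psi_W\rangle$, the factors belonging to $W_1$ and those belonging to $W_2$ then share no variable. Hence
$$\langle z|\psi_W\rangle=|\phi_1^z\rangle\otimes|\phi_2^z\rangle,$$
where $|\phi_i^z\rangle$ lives on the registers of $W_i\setminus Z$ and the wires that leave $W$ from $W_i$. Partial traces and dephasing preserve this product. Thus $C^*$ splits as $ZQ_1Q_2$, with

$$
\rho^*=\sum_zP(z)\,|z\rangle\langle z|\otimes\rho^z_{AQ_1}\otimes\rho^z_{BQ_2}.
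\tag{7}
$$

The CMI of this state is the average over $z$ of $S(A:B|Q_1Q_2)$. Each term vanishes because entropy is additive on products. Now apply Claim 3. **QED**

### 3.2 Choosing an open path

For part (b), we first find a tree on which to build the net.

Call an arrow an **input** of $v$ if its head is $v$ and it is not a leak at $v$. Call an interior node $v$ of a path **critical** if $v\in Q\cup E$ and both of its arrows on the path are inputs of $v$.

Let $n(v)$ be the number of descendants of $v$, including $v$. This number is positive and strictly decreases along arrows. Among the open paths from $A$ to $B$ with no interior node in $A\cup B$, choose a path $\pi$ that minimizes

$$
\Phi(\pi)=\sum_{v\text{ critical on }\pi}n(v).
\tag{8}
$$

Let $a\in A$ and $b\in B$ be its ends.

We attach a **spur** to each critical node $v$. Let $K$ be whichever of $Q,E$ contains $v$. Since $v\in W$, there is a directed path, possibly of length zero, from $v$ to $A\cup B\cup Z\cup L$. If this path leaves $K$, stop it at its first node outside $K$. If it does not, it ends in $L$, and we extend it by a leak at its last node. In either case we obtain a path

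$$
v=v_0,\ v_1,\ \dots,\ v_k,\ t
\qquad (k\ge0,\quad v_i\in K\cap W,\quad t\notin K).
$$

We call $t$ its **tip**. The definitions give four properties.

1. All arrows of the spur, except possibly the last, point away from $v$.
2. The arrow following $v_i$ on the spur is not an input of $v_i$.
3. The spur contains no control arrow with tail in $Z$.
4. If $t\notin W$, the last arrow is a wire $v_k\Rightarrow t$.

**Claim 4.** The spur of $v$ meets $\pi\cup A\cup B$ only at $v$. Spurs of different critical nodes share no node of $W$.

**proof:** Suppose the spur of $v$ meets $\pi\cup A\cup B$ again, and let $w$ be the first such node. If $w\in\pi$, replace the part of $\pi$ between $v$ and $w$ by the corresponding part of the spur. If $w\in A\setminus\pi$, use it to replace the part from $a$ to $v$. Treat $w\in B\setminus\pi$ in the same way.

The new path is open and has no interior node in $A\cup B$. By property 2, neither $v$ nor any spur node before $w$ is critical on it. Only $w$ can have become critical. In that case the spur arrow reaching $w$ points into $w$, so $w$ is a proper descendant of $v$ and $n(w)<n(v)$. Thus $\Phi$ has decreased, which is a contradiction.

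Next suppose the spurs of $v\ne v'$ share a node of $W$. Let $w$ be the first node on the spur of $v$ that lies on the spur of $v'$. Only a tip can lie outside $W$, so $w\in W$. Replace the part of $\pi$ between $v$ and $v'$ by the two spur segments ending at $w$. By the first part, this gives an open path with no interior node in $A\cup B$. Neither $v$ nor $v'$ is critical on it. Again only $w$ can have become critical, and then $n(w)<n(v)$. This also contradicts minimality. **QED**

By Claim 3, we only need to specify the gates in $W$. If a spur ends with a wire leaving $W$, regard that wire as the register of a separate tip, belonging to $Q$ or $E$ as its head does. A unitary on such a register does not affect the CMI.

With this convention, $\pi$ and its spurs form a tree $T$. Its leaves are $a$, $b$ and the tips. Its nodes of degree three are the critical nodes.

### 3.3 Completeness

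**proof of Claim 2(b):** We construct a net on $T$ whose state has two Pauli symmetries that anticommute at $a$.

**Step 1: colors.** Give each node of $T$ one of two colors, $\mathsf q$ or $\mathsf e$.

- Nodes of $Q$ get $\mathsf q$, and nodes of $E$ get $\mathsf e$.
- An end of $\pi$ gets $\mathsf q$ if it is unmeasured and its arrow on $\pi$ is a control arrow pointing into $E$. Otherwise it gets $\mathsf e$.
- A tip in $Z$ gets the color of the critical node of its spur.
- A node of $Z$ that receives a control arrow of $\pi$ gets the color of the tail of one such arrow. This tail is not in $Z$, so it is already colored.
- The remaining nodes of $Z$ get $\mathsf e$.

No control arrow of $T$ has its tail in $Z$. Comparing the colors with the table of leaks therefore gives:

$(*)$ A control arrow of $T$ with head in $Q\cup E$ is a leak if and only if its ends have different colors.

**Step 2: tensors.** Place a bit at each end of each arrow of $T$. An arrow with bits $s,s'$ contributes the factor $\delta(s,s')$ if its ends have the same color, and $F(s,s')$ otherwise.

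A node $v$ contributes a register vector $\tau_v$ that depends on the bits at $v$, as listed in Table 1. At a critical node, $s_1,s_2$ belong to $\pi$ and $s_3$ belongs to the spur. A factor in square brackets refers to a second register qubit, which is present only when the node has two input wires in $T$. The last two columns are used in Step 4.

| node $v$ of $T$ | $\tau_v$ | $R_v^\kappa$ if $v$ has color $\kappa$ | $R^\kappa_v$ otherwise |
|---|---|---|---|
| leaf | $\lvert s_1\rangle$ | $\sigma_X$ | $\sigma_Z$ |
| degree two, in $Q\cup E$ | $\delta(s_1,s_2)\lvert s_1\rangle$ | $\sigma_X$ | $1$ |
| critical | $\delta(s_3,s_1\oplus s_2)\lvert s_3\rangle\,[\otimes\lvert s_1\rangle]$ | $1\,[\otimes\sigma_X]$ | $1$ |
| non-collider of $\pi$ in $Z$ | $\delta(s_1,s_2)\lvert0\rangle$ | $1$ | $1$ |
| collider of $\pi$ in $Z$ | $\lvert s_1\oplus s_2\rangle\,[\otimes F\lvert s_1\rangle]$ | $1\,[\otimes\sigma_Z]$ | $\sigma_Z\,[\otimes 1]$ |

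*Table 1: The node tensors and their symmetries.*

Let $|\chi\rangle$ be the product of all arrow factors and node vectors, summed over all bits.

**Step 3: the tensors define a net.** Absorb each arrow factor into the head of the arrow. The bit at the tail of a wire is the basis label of that wire. By Table 1, the bit at the tail of a control arrow equals the first register bit of the tail, so the head may use it as a control.

Fix the controls of a node $v$. The bit at the head of an incoming leak equals the first register bit of $v$. By $(*)$, such a leak contributes only $1/\sqrt2$ times a sign that depends on the register. Each input delivers one qubit to $\tau_v$, obtained by applying $1$ or $F$ to the wire qubit or to the fixed basis state of the control. There are four cases.

- With no input, $\tau_v$ prepares a nonzero vector whose norm does not depend on the controls.
- With one input, $\tau_v$ copies the input bit into the register or an outgoing wire, or both. This is an isometry.
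- With two input wires, the two register qubits make $\tau_v$ an isometry.
- With two inputs that are not both wires, one input is a control arrow whose tail has the color of $v$. This follows from $(*)$ at a critical node, and from Step 1 at a node of $Z$. The bit of that input is fixed, and $\tau_v$ is an isometry on the other input.

So each node defines an isometry, up to a positive constant that does not depend on its controls.

Let all other registers of $W$, and all other wires with tail in $W$, be in the state $|0\rangle$. Let all unused controls be ignored. Our dimension assumptions let us embed these real isometries in the given spaces and extend them to real isometries on the full domains. Choose the gates outside $W$ to be real and otherwise arbitrary. Up to normalization and blank systems, $|\psi_W\rangle$ is $|\chi\rangle$. From now on we write $C$ for $C^*$ and $\rho$ for $\rho^*$.

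**Step 4: two symmetries.** Fix a color $\kappa$. Let $T_\kappa$ consist of $\pi$ and those spurs whose critical node does *not* have color $\kappa$. At each end of each arrow of $T_\kappa$, insert $\sigma_X$ if the node there has color $\kappa$, and $\sigma_Z$ otherwise. This leaves $|\chi\rangle$ unchanged, because

$$
\sigma_X\sigma_X=\sigma_Z\sigma_Z=1,\qquad
\sigma_XF\sigma_Z=\sigma_ZF\sigma_X=F .
\tag{9}
$$

Now absorb the inserted matrices into the node tensors. At a node of color $\kappa$ they flip the affected bits. At any other node they multiply by $(-1)^s$ for each affected bit $s$. In particular, at a critical node they either flip $s_1$ and $s_2$, or multiply by $(-1)^{s_1+s_2+s_3}=1$. In every case $\tau_v$ becomes $R_v^\kappa\tau_v$, with $R^\kappa_v$ as in Table 1. Setting $R_v^\kappa=1$ off $T_\kappa$, we get

$$
R^\kappa|\chi\rangle=|\chi\rangle,\qquad R^\kappa=\bigotimes_vR_v^\kappa .
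\tag{10}
$$

A tip of $T_\kappa$ has color $\kappa$ if it lies in $Q\cup E$, and the other color if it lies in $Z$. Table 1 therefore shows that:

- $R^{\mathsf q}$ acts trivially on $E$, and $R^{\mathsf e}$ acts trivially on $Q$;
- both operators are diagonal on $Z$;
- $R^{\mathsf q}$ is diagonal at any measured end of $\pi$;
- at each end of $\pi$, one operator acts as $\sigma_X$ and the other as $\sigma_Z$.

**Step 5: one bit of CMI.** Let $Y$ be the outcome of measuring $R_a^{\mathsf q}$ on $\rho$.

The operator $R^{\mathsf q}$ is trivial on $E$ and diagonal on all measured registers. Hence $\operatorname{tr}(\rho R^{\mathsf q})=1$. Measuring the factor of $R^{\mathsf q}$ on $BC$ thus reproduces $Y$ with certainty, so $S(Y|BC)=0$.

Conjugation by Pauli matrices commutes with dephasing. By Eq.(10), $\rho_{aC}$ is therefore invariant under conjugation by $R_a^{\mathsf e}\otimes R_Z^{\mathsf e}$. The second factor is diagonal on dephased registers, so $\rho_{aC}$ is invariant under $R_a^{\mathsf e}$ alone. This operator exchanges the two values of $Y$. Thus $Y$ is uniform and independent of $C$, and $S(Y|C)=\ln2$. It follows that

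$$
S(A:B|C)\ \ge\ S(Y:B|C)=S(Y|C)-S(Y|BC)=\ln2 .
$$

**QED**

### 3.4 Generic nets

**proof of Claim 2(c,d):** There are finitely many queries, and the CMI is a continuous function of the net. By (a), it suffices to fix a query with an open path and show that the set $\mathcal N_0$ of nets with zero CMI has measure zero.

List the isometries of the net in (b) as $(U_j)_j$. For anti-Hermitian matrices $K_j$ on their target spaces, put

$$
\theta(K)=(e^{K_j}U_j)_j .
$$

This is a real-analytic map from a real vector space onto the manifold of nets. The CMI is positive at $K=0$. By Claim 8 in the Appendix, it has at most countably many zeros on each line through $0$. Integration in polar coordinates shows that $\theta^{-1}(\mathcal N_0)$ has measure zero.

If $\mathcal N_0$ had positive measure, then by Sard's theorem one of its density points would be a regular value of $\theta$. The map $\theta$ is a submersion near any preimage of that point, so $\theta^{-1}(\mathcal N_0)$ would have positive measure. This proves (c).

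Without wires, the real nets form a product of spheres of dimension at least one. The net in (b) is real, and restricting to real antisymmetric $K_j$ gives a map onto this product. The same argument shows that almost every real net has positive CMI. The nets with positive amplitudes form an open subset, and $\alpha\mapsto\alpha^2$ maps it diffeomorphically onto the set of strictly positive probability tables. This proves (d). **QED**

## 4 Special cases

**Measured variables.** Suppose $M=A\cup B\cup C$. Then $Q$ is empty, no control arrow is a leak, and every leaking wire ends in $A\cup B\cup C$. So $W=an(A\cup B\cup C)$. If no wire inside $W$ has its tail in $C$, our criterion is that of Claim 1. This recovers the classical theorem. It also recovers the finite-dimensional quantum case of Ref.[7], where observed nodes emit control arrows and latent nodes emit wires. The extra nodes used for Stinespring dilations lie outside $W$.

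**Gates without registers.** A gate inside an ordinary circuit has outgoing wires but no register. Working backwards through the DAG, give each such gate a register with the same role in the query as the head of one of its outgoing wires. If dimensions are unrestricted, this does not change the attainable values of the CMI: the new register can be left blank, and conversely its contents can be passed down that wire. Claim 2(a,b) therefore decides whether a circuit layout forces zero CMI for all isometric gates of all dimensions.

**The setting of Ref.[6].** Let $ch(X)$ be the set of heads of control arrows with tail in $X$. The **moral graph** of a DAG is obtained by joining any two parents of a common child and dropping directions.

**Claim 5.** Suppose $G$ has no wires.

(a) $S(A:B|Z^d)=0$ for all qbnets on $G$ if and only if $Z$ separates $A$ from $B$ in the moral graph of the DAG induced on
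$$an\big(A\cup B\cup Z\cup ch(A\cup B)\big).$$

(b) This agrees with ordinary d-separation for all $A,B,Z$ if and only if any two parents of a common child are adjacent in $G$.

**proof:** (a) Here $Q=\emptyset$ and $L=ch(A\cup B)\cap E$, so the displayed set is $W$. On an open path, a node of $Z$ must be a collider whose two neighbors are outside $Z$. Skipping these colliders gives a path in the moral graph that avoids $Z$. Conversely, take such a path and replace each added edge by the two arrows to a common child in $W$. The resulting walk has no arrow with tail in $Z$, so it contains an open path. Now use Claim 2.

(b) Suppose $a\to v\leftarrow b$ with $a,b$ nonadjacent. As for any nonadjacent pair, the union $Z$ of their parent sets d-separates them. But the path through $v$ is open.

Conversely, suppose that any two parents of a common child are adjacent. A shortest open path from $A$ to $B$ then has no collider, since the arrow between the collider's neighbors would shorten it. So it lies in $an(A\cup B)$, and d-separation fails. In the other direction, any path as in Claim 1 is open. **QED**

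**Unmeasured conditioning.** Classically, conditioning can remove a correlation. In a generic net, conditioning on unmeasured nodes never removes one completely.

**Claim 6.** If $A\perp_G^M B\,|\,C$, then $A\perp_G^M B\,|\,Z$. Hence, for almost every net, $S(A:B|C)=0$ implies $S(A:B|Z)=0$. When nothing is measured, it implies $\rho_{AB}=\rho_A\otimes\rho_B$.

**proof:** Move $Q$ into $E$. A leak of the new query is either a control arrow from $(A\cup B)\setminus M$ or a wire into $A\cup B\cup Z$. Each was already a leak of the old query. So the core can only shrink, and no new open path appears. The rest follows from Claim 2(c). **QED**

## 5 Squashed entanglement

The squashed entanglement $E_{sq}(\rho_{AB})$ is the infimum of $\frac12S(A:B|\Lambda)$ over extensions $\rho_{AB\Lambda}$. It vanishes on separable states, equals $\ln 2$ on a maximally entangled pair of qubits, and cannot increase under local operations and classical communication (Ref.[18]).

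Ref.[6] restricts the infimum to classical $\Lambda$. That version is at least as large and also vanishes on separable states, so the next claim holds for both.

> **Claim 7.** Let $\rho_{AB}$ be the marginal of $|\psi\rangle$ on $A\cup B$, and put $W_0=an(A\cup B\cup ch(A\cup B))$. Call a path from $A$ to $B$ **entangling** if it lies in $W_0$ and all its control arrows have their tails in $A\cup B$.
>
> **(a)** If there is no entangling path, then $\rho_{AB}$ is separable for every net, so $E_{sq}(\rho_{AB})=0$.
>
> **(b)** Otherwise, for large enough dimensions, some net has $E_{sq}(\rho_{AB})\ge\ln2$.
>
> If $G$ has no wires, an entangling path exists if and only if the moral graph of $G$ has an edge between $A$ and $B$. In that case binary nodes suffice in (b).

**proof:** Put $D=W_0\setminus(A\cup B)$ and consider the query with $C=M=D$. A node outside $W_0$ has no control parent in $A\cup B$ and sends no wire into $W_0$. So this query has no leaks, its core is $W_0$, and its open paths from $A$ to $B$ are the entangling paths. If there are none, Eq.(7) shows that $\rho_{AB}$ is separable.

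Otherwise, take the net of Section 3.3 for this query. All interior nodes of $\pi$ lie in $Z=D$, so there are no spurs. Given the value $z$ of these nodes, the qubits $a,b$ are in a joint eigenstate of $R_a^{\mathsf q}\otimes R_b^{\mathsf q}$ and $R_a^{\mathsf e}\otimes R_b^{\mathsf e}$. This is a maximally entangled state determined by $z$.

We now enlarge the registers and wires so that $z$ reaches $A\cup B$. From each interior node $d$ of $\pi$, follow a directed path until it first meets $A\cup B\cup ch(A\cup B)$, at a node $v$. Let each node after $d$ on this path store a basis copy of the bit string $x_d$, read from a control or received along a wire.

If $v\in A\cup B$, the value has arrived. If not, $v$ has a control parent $u\in A\cup B$. Add to the register of $u$ a fresh bit string $r$ in uniform superposition, and let $v$ apply the phase $(-1)^{r\cdot x_d}$. This writes $x_d$ into the Hadamard basis of $r$.

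For fixed $z$, all these records are in product states and leave the pair $a,b$ undisturbed. Tracing out $D$ gives a mixture over $z$. The holders of $A$ and $B$ can read their records, exchange them, and rotate $a,b$ into a fixed Bell state. Hence $E_{sq}\ge\ln2$.

Without wires, a shortest entangling path is a single arrow or has the form $a\to v\leftarrow b$. These are exactly the edges of the moral graph between $A$ and $B$. Give $a$ and $b$ uniform amplitudes, put all other nodes in $|0\rangle$, and include the phase $(-1)^{x_ax_b}$ at the head of the single arrow or at $v$. This makes $a,b$ maximally entangled using binary nodes. **QED**

## A Appendix: Zeros of the CMI along analytic curves

Entropy is not analytic where the rank of a state changes, and the net of Section 3.3 may lie at such a point. An identity theorem holds nevertheless.

**Claim 8.** Let $\rho_{ABC}(t)$ be a real-analytic family of finite-dimensional density matrices, $t\in\mathbb R$. Then $f(t)=S_{\rho(t)}(A:B|C)$ either vanishes identically or has only isolated zeros.

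**proof:** Suppose the zeros accumulate at a point, which we take to be $0$. By Rellich's theorem, the eigenvalues of a Hermitian matrix that depends analytically on one real parameter can be chosen analytic (Ref.[19], Chapter II, §6). Apply this to the four marginals in Eq.(5).

Each eigenvalue $\lambda$ is nonnegative. Near $0$ it is therefore either identically zero or of the form $t^{2m}u(t)$, with $u$ analytic and positive. In the latter case,
$$\lambda\ln\lambda=\lambda\ln u+2m\,\lambda\ln|t| .$$
Summing, we find analytic functions $g,h$ such that, for small $t\neq0$,

$$
f(t)=g(t)+h(t)\ln|t| .
$$

Suppose $h$ is not identically zero. Then $g/h$ is meromorphic, so near $0$ it is either bounded or of size at least a positive constant times $1/|t|$. In neither case can it equal $-\ln|t|$ along a sequence tending to $0$. Hence $h\equiv0$. The zeros of $g$ then accumulate at $0$, so $g\equiv0$ as well.

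Thus $f$ vanishes near every accumulation point of its zeros. The set of these points is both open and closed, so it is empty or all of $\mathbb R$. **QED**
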